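\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\bars}[3]{{\color{black!75}\rule{#1pt}{12pt}}{\color{black!40}\rule{#2pt}{12pt}}{\color{black!15}\rule{#3pt}{12pt}}}

\title{Loop Calculations: How Many Legs Are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Precision physics at colliders calls for diagrams with many loops, legs and mass scales. At one loop nothing beyond the box is needed for the finite part. We find the corresponding limit at every loop order and every order in $\eps=(4-d)/2$. We allow arbitrary non-zero masses, arbitrary numerators and ultraviolet divergences, with four-dimensional external momenta. A topology is needed through order $\eps^k$ if and only if its propagators are algebraically independent in $4+2k$ dimensions. Hence renormalized $L$-loop integrals reduce to at most $4L$ propagators, or $3L+1$ legs, at order $\eps^0$. They reduce to $6L-1$ propagators at order $\eps$, and to $7L-3$ (for $L\ge2$) at all orders. The finite part of unrenormalized integrals needs $\max(4L,\,6L-7,\,7L-17)$ propagators, which exceeds $4L$ from four loops on. All these bounds are attained.
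\end{abstract}

\section{Introduction}

Tests of the Standard Model have long depended on loop corrections. One example is the prediction of the $W$~boson mass, where two-loop electroweak terms are larger than the experimental error. Another is $W$~pair production, for which the full one-loop corrections to $e^+e^-\to4f$ have been computed~\cite{ee4f}. That calculation involves six-point integrals with many masses. It needs no new special functions, because every one-loop integral can be written in terms of boxes and simpler integrals, up to terms that vanish in four dimensions~\cite{melrose,thv,bdk}.

A future $e^+e^-$ collider will require electroweak corrections at two and three loops~\cite{fcc}. In his summary of the field, Heinemeyer~\cite{heinemeyer} ordered such calculations by the numbers of loops, legs and scales, and identified the many scales of electroweak diagrams as a particular obstacle. It is therefore natural to ask what takes the place of the box at $L$ loops. We answer this question for all graphs with massive lines, planar or not. This includes theories in which infrared singularities are regulated by small masses.

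\section{Status Of The Field}

The chart in Ref.~\cite{heinemeyer} shows established techniques up to four legs at one loop and two legs at two loops, with partial results beyond. The frontier has since moved far. Integration by parts~\cite{ibp,laporta} reduces each topology to finitely many master integrals~\cite{finite}. We review only what is known about the topologies themselves when the number of legs is arbitrary.

To all orders in $\eps$, Gluza, Kajda and Kosower~\cite{gkk} showed that eleven propagators suffice at two loops. Bargie{\l}a and Yang~\cite{by1} gave an explicit reduction to at most
\begin{equation}
4L+\tfrac12L(L+1)\label{eq:old}
\end{equation}
propagators at $L$ loops, whose coefficients were proved in Ref.~\cite{yi}.

In exactly four dimensions there are $4L$ integration variables, and an \emph{integrand} reduces to terms with at most $4L$ denominators. This underlies the integrand bases of Refs.~\cite{kleiss,feng,bases}. It is also a case of Leinartas' partial fraction decomposition~\cite{leinartas}. The statement does not carry over directly to regulated \emph{integrals}, since terms that vanish in four dimensions can multiply poles in $\eps$.

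For integrals truncated in $\eps$, Ref.~\cite{gkk} treated the planar massless two-loop case. Bargie{\l}a and Yang~\cite{by2} found at a numerical sample point that two-loop master integrals with more than eight denominators drop out of the finite part, and noted that this is not a proof. Relations among truncated integrals of a given family can be generated from evanescent numerators~\cite{gambuti} or from subtracted integrals in higher dimensions~\cite{ma}. Integrands that vanish in four dimensions have been related to counterterms by local subtraction at two loops~\cite{page}, and through ultraviolet rational terms at two and more loops~\cite{rational}. We know of no earlier bound for general $L$ that improves on (\ref{eq:old}) at a fixed order in $\eps$, and of no proof that such a bound is optimal.

\section{New Contributions}

Our results are summarized in Fig.~\ref{fig:legs} and Table~\ref{tab:lines}. We first fix the notation.

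\begin{figure}[htb]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(350,135)(-20,-20)
\put(0,0){\vector(1,0){290}}
\put(0,0){\vector(0,1){100}}
\put(-15,104){\# loops}
\put(294,-3){\# legs}
\put(0,14){\bars{48}{12}{0}}
\put(0,34){\bars{84}{36}{0}}
\put(0,54){\bars{120}{60}{12}}
\put(0,74){\bars{156}{84}{24}}
\put(-12,16){1}\put(-12,36){2}\put(-12,56){3}\put(-12,76){4}
\multiput(48,-2)(48,0){5}{\line(0,1){4}}
\put(45,-14){4}\put(93,-14){8}\put(139,-14){12}\put(187,-14){16}\put(235,-14){20}
\end{picture}
\caption{The numbers of legs needed for renormalized integrals at order $\eps^0$ (dark), at order $\eps$ (medium) and at higher orders (light). Everything to the right of the bars is reducible.}
\label{fig:legs}
\end{figure}

\begin{table}[htb]
\centering
\begin{tabular}{l|cccccc}
number of loops $L$ & 1&2&3&4&5&6\\\hline
renormalized, through $\eps^0$ & 4&8&12&16&20&24\\
renormalized, through $\eps^1$ & 5&11&17&23&29&35\\
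all orders & 5&11&18&25&32&39\\
unrenormalized, through $\eps^0$ & 4&8&12&17&23&29\\\hline
earlier bound, Eq.~(\ref{eq:old}) & 5&11&18&26&35&45
\end{tabular}
\caption{The largest number of distinct propagators that is needed.}
\label{tab:lines}
\end{table}

\paragraph{Integrals.}
Let $\Gamma$ be a one-particle irreducible (1PI) graph with $L$ loops and set of lines $E$. We choose $L$ lines to carry the loop momenta $\ell_i$. Line $e$ has momentum and denominator
\[
q_e=\sum_{i}v_{ei}\,\ell_i+p_e,\qquad D_e=q_e^2+x_e,\qquad x_e=m_e^2 ,
\]
where $p_e$ is four-dimensional and $v_{ei}\in\{0,\pm1\}$. The momenta are either Euclidean with $x_e>0$, or Minkowskian (mostly plus metric) with ${\rm Im}\,x_e<0$. They need not be generic, and masses may coincide.

We split $\ell_i=\bar\ell_i+\hat\ell_i$ into a four-dimensional and a $(-2\eps)$-dimensional part, and set $\mu_{ij}=\hat\ell_i\cdot\hat\ell_j$. An \emph{integrand} and its integral are
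\begin{equation}
f=\frac{P(\bar\ell,\mu)}{\prod_{e\in S}D_e^{a_e}},\qquad
I[f]=\int\prod_{i=1}^L\frac{d^d\ell_i}{\pi^{d/2}}\,f ,\label{eq:f}
\end{equation}
with $S\subseteq E$ and integers $a_e\ge1$. The numerator $P$ is a polynomial whose coefficients are Laurent series in $\eps$. We call $f$ \emph{regular} if they have no poles. Any diagram takes this form after projection on four-dimensional external states.

\paragraph{Subtractions.}
A \emph{subgraph} $\gamma$ is a vertex-disjoint union of 1PI subgraphs, including $\emptyset$ and $\Gamma$. It has $l(\gamma)$ loops. A \emph{subtracted integrand} $F=(f_\gamma)$ assigns to every $\gamma$ an integrand $f_\gamma$ of the contracted graph $\Gamma/\gamma$, in such a way that all partial integrals
\begin{equation}
F^\gamma=\sum_{\gamma'\subseteq\gamma}\ \int_{\text{loops of }\gamma/\gamma'}f_{\gamma'}\label{eq:partial}
\end{equation}
are finite at $\eps=0$ for all real momenta of the lines outside $\gamma$. Thus $f_\emptyset$ is the original integrand, and $f_\gamma$ is the graph with the counterterm of $\gamma$ inserted. The renormalized integral is $I[F]=F^\Gamma=\sum_\gamma I[f_\gamma]$. This covers minimal subtraction and any finite modification of it.

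We use the standard theorem on dimensional renormalization~\cite{bm,collins}. It concerns massive graphs with polynomial numerators and open Lorentz indices. The minimal counterterm of an $l$-loop 1PI subgraph is a polynomial in its external momenta, its masses and the metric, with poles of order at most $l$. After subtraction, every 1PI subgraph is a tensor with finite coefficients.

Given a regular $f$, we write $P$ as a sum of monomials $\ell_{i_1}^{\alpha_1}\cdots\ell_{i_r}^{\alpha_r}$ contracted with four-dimensional vectors and $(-2\eps)$-dimensional metrics. Lines outside $S$ are given the factor $D_e/D_e$. We subtract minimally with the indices $\alpha$ open and \emph{contract afterwards}. Contraction produces only polynomials in $\eps$, so the result is a subtracted integrand. We call it $Rf=(f_\gamma)$. It is linear in $P$, and:
\begin{itemize}
\item[(R1)] $f_\emptyset=f$, and $f_\gamma$ has denominators only in $S\setminus\gamma$.
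\item[(R2)] $f_\gamma$ has poles of order at most $l(\gamma)$. It is polynomial in the $x_e$ with $e\in\gamma$ if $P$ is.
\end{itemize}

\paragraph{Results.}
For an integer $k\ge0$, call a set of lines $S$ \emph{$k$-independent} if the polynomials $q_e^2$, $e\in S$, are algebraically independent as functions of $\ell_1,\dots,\ell_L\in\mathbb{C}^{4+2k}$. This condition does not involve the masses and is inherited by subsets. It is decided by the rank of a Jacobian matrix.

First, only such sets contribute through order $\eps^k$.

\begin{theorem}\label{th:red}
For every subtracted integrand $F$ of $\Gamma$ and every $k\ge0$,
\begin{equation}
I[F]=\sum_a I[Rf_a]+\Ord(\eps^{k+1}).\label{eq:main}
\end{equation}
The sum is finite, and each $f_a$ is a regular integrand of $\Gamma$ or of some $\Gamma/\gamma$ whose denominators are $k$-independent. For $2k\ge L$ there is no remainder.
\end{theorem}

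The construction uses only rational operations on the external momenta, the masses, the coefficients in $F$ and the numerical constants in minimal counterterms.

Second, none of these sets can be dispensed with. Fix real Euclidean momenta. Call a function of $x\in(0,\infty)^E$ \emph{reducible} if it is a finite sum $\sum_b r_b(x)g_b(x)$, where each $r_b$ is rational and each $g_b$ is smooth and independent of at least one $x_e$. This includes all rational combinations of Laurent coefficients of integrals in which a line of $\Gamma$ is missing, whatever their dimension, numerators and propagator powers.

\begin{theorem}\label{th:conv}
Let $E$ be $k$-independent. Put $\kappa=\min(k,\lceil L/2\rceil)$ and $f=(\det\mu)^\kappa/\prod_{e\in E}D_e$. Then the coefficient of $\eps^\kappa$ in $I[Rf]$ is not reducible. The same holds for $I[f]$.
\end{theorem}

Third, the largest sets can be counted. Put $N_k(0)=0$ and, for $l\ge1$,
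\begin{equation}
N_0(l)=4l,\qquad N_1(l)=6l-1,\qquad N_k(l)=\max(5,\,7l-3)\quad(k\ge2).
\end{equation}

\begin{theorem}\label{th:count}
A $k$-independent set whose vectors $v_e$ span an $l$-dimensional space has at most $N_k(l)$ lines. For all $k\ge0$ and $L\ge1$ there is a planar $L$-loop graph with $N_k(L)$ lines that is $k$-independent at generic Euclidean momenta.
\end{theorem}

An $l$-loop integral vanishes unless the $v_e$ of its denominators span $l$ dimensions. If they do, contracting the cancelled lines leaves a graph with $|S|-l+1$ vertices. We count the total external momentum entering a vertex as one leg. The integrals in (\ref{eq:main}) then have at most $3L+1$ legs for $k=0$, at most $5L$ for $k=1$, and at most $\max(5,6L-2)$ for any $k$.

The scales are bounded as well. For $k=0$ there are at most $4(3L+1)-10$ invariants and $4L$ masses, so at most $16L-6$ scales. For $L=1$ these are the ten arguments of the box function.

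Fourth, without counterterms the answer changes.

\begin{theorem}\label{th:bare}
For every regular $L$-loop integrand $f$ and every integer $k\ge-L$,
\begin{equation}
I[f]=\sum_a\eps^{-j_a}I[f_a]+\Ord(\eps^{k+1}),\label{eq:bare}
\end{equation}
where $j_a\ge\max(0,-k)$ and $f_a$ is a regular $(L-j_a)$-loop integrand with $(k+j_a)$-independent denominators. Hence at most
\[
B_k(L)=\max_{\max(0,-k)\le j\le L}N_{k+j}(L-j)
\]
propagators are needed, and this bound is attained. In particular,
\[
B_0(L)=\max(4L,\ 6L-7,\ 7L-17).
\]
\end{theorem}

\section{Derivation Of The Results}

Three ingredients are needed. We show that a change of subtractions affects only lower loop orders. We then find numerators whose renormalized integrals are $\Ord(\eps^{k+1})$. Finally we take partial fractions modulo these numerators.

\subsection*{Changing The Subtractions}

The first lemma is a version of the familiar fact that two schemes differ by a finite renormalization~\cite{collins}. A subtracted integrand of $\Gamma/\gamma$ defines one of $\Gamma$, by assigning zero to all subgraphs that do not contain $\gamma$. Indeed, the partial integrals (\ref{eq:partial}) vanish for those subgraphs, and for the others they are the partial integrals on $\Gamma/\gamma$.

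\begin{lemma}\label{lem:tri}
A subtracted integrand $G=(g_\gamma)$ with $g_\emptyset=0$ can be written as $G=\sum_{\gamma\ne\emptyset}Ru_\gamma$, where $u_\gamma$ is a regular integrand of $\Gamma/\gamma$.
\end{lemma}

\begin{proof}
Take $\gamma$ with the fewest lines such that $g_\gamma\neq0$. Then $G^\gamma=g_\gamma$, so $g_\gamma$ is finite at all real momenta. Hence its pole terms vanish as polynomials in $\bar\ell$ and $\mu$, and $u_\gamma=g_\gamma$ is regular. The difference $G-Ru_\gamma$ is again a subtracted integrand. Its component at $\gamma$ is zero, and the only other components that have changed belong to subgraphs containing $\gamma$. Repeating this step in order of increasing size exhausts all subgraphs.
\end{proof}

\subsection*{Numerators That Vanish Through Order $\eps^k$}

Let $P(\mu)$ be a polynomial, and let $W$ be a polynomial in the scalar products of $L$ vectors $y_i\in\mathbb{R}^n$. Define
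\[
\langle P,W\rangle_n=P(\partial_{y_i}\!\cdot\partial_{y_j})\,W\big|_{y=0}.
\]
The operators $\partial_{y_i}\!\cdot\partial_{y_j}$ map polynomials in the scalar products to such polynomials, with coefficients polynomial in $n$. So $\langle P,W\rangle_n$ is a polynomial in $n$. Let
\[
J_k=\{P:\ n^{k+1}\text{ divides }\langle P,W\rangle_n\text{ for all }W\}.
\]
This is an ideal, because $\langle PP',W\rangle_n=\langle P,P'(\partial\cdot\partial)W\rangle_n$. We also write $J_k$ for the ideal it generates among the regular numerators $P(\bar\ell,\mu)$.

\begin{lemma}\label{lem:eva}
If the numerator of $h$ lies in $J_k$, then $I[Rh]=\Ord(\eps^{k+1})$.
\end{lemma}

\begin{proof}
By linearity we may take the numerator to be $M(\bar\ell)P(\mu)$, with $M$ a monomial and $P\in J_k$ homogeneous of degree $r$. Replace $P(\mu)$ by $(\sum_iy_i\cdot\hat\ell_i)^{2r}/(2r)!$, with auxiliary vectors $y_i$, and subtract minimally with open indices. The external momenta have no $(-2\eps)$-dimensional components. The result is therefore a polynomial $W$ in the $y_i\cdot y_j$, and its coefficients are finite at $\eps=0$.

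The operator $P(\partial_{y_i}\!\cdot\partial_{y_j})$ restores the numerator $P(\mu)$. Since $R$ contracts last, $I[Rh]=\langle P,W\rangle_{n=-2\eps}$. This is $\Ord(\eps^{k+1})$ by the definition of $J_k$.
\end{proof}

To find elements of $J_k$ we use a classical Gaussian average~\cite{wilks}. Let $z_1,\dots,z_L\in\mathbb{R}^n$ be centred Gaussian vectors with covariance $C_{ij}\delta^{\alpha\beta}$, and put $\mu_{ij}=z_i\cdot z_j$. For a real $r\times L$ matrix $g$,
\begin{equation}
\mathbb{E}\big[\det(g\mu g^T)^m\big]=\det(gCg^T)^m\prod_{i=0}^{r-1}\prod_{j=0}^{m-1}(n-i+2j).\label{eq:wilks}
\end{equation}
To see this, transform the $r$ vectors $gz$ to unit covariance, which gives the determinant on the right. Gram--Schmidt orthogonalization turns their Gram determinant into a product of independent $\chi^2$ variables with $n,\dots,n-r+1$ degrees of freedom. The $m$-th moment of $\chi^2_\nu$ is $\nu(\nu+2)\cdots(\nu+2m-2)$. The zeros of the product in (\ref{eq:wilks}) are well known in analysis on symmetric cones~\cite{faraut}.

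\begin{lemma}\label{lem:null}
If a polynomial $H(\bar\ell,\mu)$ vanishes for all $\ell_i\in\mathbb{C}^{4+2k}$, then some power of $H$ lies in $J_k$.
\end{lemma}

\begin{proof}
For $W_C=\exp(\frac12\sum C_{ij}\,y_i\cdot y_j)=\mathbb{E}[\exp\sum y_i\cdot z_i]$ we have $\langle P,W_C\rangle_n=\mathbb{E}[P(\mu)]$. The Taylor coefficients of $W_C$ in $C$ are non-zero multiples of all monomials in the $y_i\cdot y_j$. Take $r=2k+1$ and $m=k+1$ in (\ref{eq:wilks}). The $k+1$ factors with $i=2j$ are equal to $n$. Therefore
\[
\det(g\mu g^T)^{k+1}\in J_k\qquad\text{for every real $(2k+1)\times L$ matrix $g$.}
\]

Suppose that all these polynomials vanish at a complex symmetric matrix $\mu$. Then $\det(g\mu g^T)=0$ for complex $g$ as well. Diagonalizing $\mu$ by a congruence shows that its rank is at most $2k$, so it is the Gram matrix of vectors in $\mathbb{C}^{2k}$. Thus $H$ vanishes at every common zero of $J_k$, and Hilbert's Nullstellensatz gives the claim.
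\end{proof}

\subsection*{Partial Fractions}

The next step is Leinartas' argument~\cite{leinartas}, carried out modulo $J_k$.

\begin{lemma}\label{lem:pf}
Every regular integrand is a finite sum $f=\sum_af_a+\sum_bh_b$ of regular integrands, where each $f_a$ has $k$-independent denominators and each $h_b$ has its numerator in $J_k$. For $2k\ge L$ no $h_b$ is needed.
\end{lemma}

\begin{proof}
We use induction on $|S|$ in (\ref{eq:f}). Suppose that $S$ is not $k$-independent. Then the polynomials $w_e=D_e^{a_e}$ are also algebraically dependent in $4+2k$ dimensions, since each $q_e^2$ is algebraic over them. So there is a non-zero polynomial $\Phi$ with $\Phi(w)=0$ for all $\ell_i\in\mathbb{C}^{4+2k}$. By Lemma~\ref{lem:null} we may replace $\Phi$ by a power and assume that $\Phi(w)\in J_k$.

Write $\Phi=w^\alpha+\sum_{\beta\ne\alpha}c_\beta w^\beta$ in multi-index notation, where $w^\alpha$ is a monomial of lowest total degree. Then
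\begin{equation}
f=\frac{P\,\Phi(w)}{\prod_{e\in S}w_e^{\alpha_e+1}}-\sum_{\beta\ne\alpha}c_\beta\,P\prod_{e\in S}w_e^{\beta_e-\alpha_e-1}.\label{eq:pf}
\end{equation}
The first term has its numerator in $J_k$. In every other term $\beta_e>\alpha_e$ for some $e$, so that line has left the denominator and the induction applies.

For $2k\ge L$ every symmetric $\mu$ is a Gram matrix in $\mathbb{C}^{2k}$. Then $\Phi(w)$ vanishes identically and the first term is absent.
\end{proof}

At fixed degree, the condition $\Phi(w)\in J_k$ is a system of linear equations for the coefficients of $\Phi$. They can therefore be chosen rational in the momenta and masses.

\begin{proof}[Proof of Theorem~\ref{th:red}]
We use induction on $L$. For $L=0$ there is nothing to prove. The integrand $f_\emptyset=F^\emptyset$ is regular, so Lemma~\ref{lem:pf} applies to it. The subtracted integrand
\[
G=F-\sum_aRf_a-\sum_bRh_b
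\]
has $g_\emptyset=0$. Lemmas~\ref{lem:tri} and~\ref{lem:eva} now give
\[
I[F]=\sum_aI[Rf_a]+\sum_{\gamma\neq\emptyset}I[Ru_\gamma]+\Ord(\eps^{k+1}).
\]
Each $Ru_\gamma$ is a subtracted integrand of a graph with fewer loops, and is reduced by induction. For $2k\ge L$ no $h_b$ occurs at any stage.
\end{proof}

\subsection*{Irreducibility}

Equation (\ref{eq:wilks}) with $r=L$, $g=1$ and $C=(2A)^{-1}$ reads
\[
\int\prod_i\frac{d^nz_i}{\pi^{n/2}}\,(\det\mu)^\kappa e^{-{\rm tr}A\mu}
=(\det A)^{-n/2-\kappa}\prod_{i=0}^{L-1}\prod_{j=0}^{\kappa-1}\Big(j+\frac{n-i}2\Big).
\]
In the Schwinger representation the integral over the $\hat\ell_i$ has this form, with $n=-2\eps$. We obtain the known dimension shift~\cite{tarasov}: for any product $\phi$ of integer powers of the $D_e$,
\begin{equation}
I[(\det\mu)^\kappa\phi]=c_\kappa(\eps)\,I_{d+2\kappa}[\phi],\qquad
c_\kappa(\eps)=\prod_{i=0}^{L-1}\prod_{j=0}^{\kappa-1}\Big(j-\frac i2-\eps\Big),\label{eq:shift}
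\end{equation}
where $I_{d+2\kappa}$ is the integral in $d+2\kappa$ dimensions. For $\kappa\le\lceil L/2\rceil$ the factor $c_\kappa$ has a zero of order exactly $\kappa$ at $\eps=0$, which comes from the factors with $i=2j$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
The set $E$ is $\kappa$-independent. This is trivial if $\kappa=k$. Otherwise $2\kappa\ge L$, and both conditions mean independence as polynomials in $\bar\ell$ and $\mu$.

Suppose that the coefficient is reducible. Let $Q(x)$ be a common denominator of the $r_b$, multiplied by the polynomial with conjugate coefficients. Then $Q\neq0$, and $Q\ge0$ for all real arguments. Each term $Qr_bg_b$ is polynomial in one of the $x_e$. So for large $m$ the operator
\[
\mathcal D=\prod_{e\in E}\frac{1}{m!}\Big(-\frac{\partial}{\partial x_e}\Big)^m
\]
annihilates the coefficient of $\eps^\kappa$ in $Q\,I[Rf]$.

We now compute $\mathcal D(Q\,I[Rf])$ directly. By (R2), $\mathcal D$ annihilates $Q\,I[f_\gamma]$ for all $\gamma\ne\emptyset$ when $m$ is large. Let $Q(-q^2)$ denote $Q$ evaluated at $x_e=-q_e^2$. We can write $Q(x)=Q(-q^2)+\sum_eD_eQ_e$ with polynomials $Q_e$ in $x$ and $q^2$. After division by $\prod_eD_e$, the term containing $Q_e$ is polynomial in $x_e$, so it is annihilated too. With (\ref{eq:shift}) there remains
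\begin{equation}
\mathcal D\big(Q\,I[Rf]\big)=\mathcal D\big(Q\,I[f]\big)
=c_\kappa(\eps)\,I_{d+2\kappa}\bigg[\frac{Q(-q^2)}{\prod_eD_e^{m+1}}\bigg].\label{eq:pos}
\end{equation}

For large $m$ the last integral converges. At $\eps=0$ it is an ordinary integral over $\mathbb{R}^{(4+2\kappa)L}$ of a non-negative continuous function. This function is not identically zero, because $E$ is $\kappa$-independent. The integral is thus positive, and the coefficient of $\eps^\kappa$ in (\ref{eq:pos}) is non-zero. This is a contradiction, both for $I[Rf]$ and for $I[f]$.
\end{proof}

\subsection*{Counting The Lines}

\begin{proof}[Proof of Theorem~\ref{th:count}]
The $q_e^2$ with $e\in S$ depend on only $l$ linear combinations of loop momenta. They do so through $4l$ four-dimensional components and the Gram matrix of $l$ vectors in $\mathbb{C}^{2k}$. For $k=0$ this matrix vanishes. For $k=1$ it has $2l-1$ free parameters, since rotations of the plane leave it unchanged. This gives the bounds $N_0$ and $N_1$.

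For any $k$, the Gram matrix enters only through the $b$ quantities $(\sum_iv_{ei}\hat\ell_i)^2$, where $b$ is the number of distinct $\pm v_e$ in $S$. So $|S|\le4l+b$, and $b=1$ for $l=1$. For $l\ge2$, keep one line of $S$ for each $\pm v_e$ and contract all other lines of $\Gamma$. The resulting connected graph has $l$ loops, $b$ lines and $b-l+1$ vertices. A vertex of valence one would force some $v_e=0$, and a vertex of valence two would force $v_e=\pm v_{e'}$. Hence $2b\ge3(b-l+1)$, that is, $b\le3l-3$.

To attain the bounds, consider planar graphs with faces $0,\dots,L$. A line between faces $i>j$ carries the momentum $\ell_i-\ell_j+p_e$, with $\ell_0=0$. Face $i$ may border each of the faces $i-1$, $i-2$, $i-3$ along any number of lines. Indeed, the dual graph stays planar if vertex $i$ is placed in the triangle formed by its three predecessors and edges are repeated.

Put $r=0,2,3$ for $k=0$, $k=1$, $k\ge2$ respectively, so that $r\le2k$. For $i=1,\dots,L$, let the $i$-th group of lines consist of
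\begin{itemize}
\item one line between face $i$ and each of the faces $i-1,\dots,i-\min(i,r)$, and
\item four further lines between face $i$ and any of its (at most three) immediate predecessors.
\end{itemize}
The total number of lines is $4L+\sum_i\min(i,r)=N_k(L)$. For $k=0$, sharing the four lines between two predecessors whenever $i\ge2$ gives a graph that does not factorize.

The $i$-th group depends only on $\ell_1,\dots,\ell_i$, and $\partial q_e^2/\partial\ell_i=2q_e$ for its lines. The Jacobian is therefore block triangular. It has full rank if the $q_e$ within each group are linearly independent. Take $\bar\ell_i=0$ and generic $\hat\ell_i\in\mathbb{R}^r$. Take $p_e=0$ for the first $\min(i,r)$ lines, and the four unit vectors as $p_e$ for the other four. The first momenta are $\hat\ell_i-\hat\ell_{i-s}$ with $s=1,\dots,\min(i,r)$, which are independent. The other four have independent four-dimensional parts. So the rank is full at this point, and hence for generic $p_e$. Every choice of the $p_e$ is realized by external momenta at the vertices.
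\end{proof}

\subsection*{Unrenormalized Integrals}

\begin{proof}[Proof of Theorem~\ref{th:bare}]
We prove (\ref{eq:bare}) for all integers $k$ by induction on $L$. The case $L=0$ is trivial. For $k\ge0$ apply Lemma~\ref{lem:pf}. The $f_a$ are of the required form with $j_a=0$, and it remains to treat each $h=h_b$. For $k<0$ put $h=f$.

In both cases $I[Rh]=\Ord(\eps^{k+1})$, by Lemma~\ref{lem:eva} or by finiteness. Writing $Rh=(h_\gamma)$, we get
\[
I[h]=-\sum_{\gamma\ne\emptyset}\eps^{-l(\gamma)}\,I\big[\eps^{l(\gamma)}h_\gamma\big]+\Ord(\eps^{k+1}).
\]
By (R2), $\eps^{l(\gamma)}h_\gamma$ is a regular integrand with $L-l(\gamma)$ loops. The induction hypothesis at order $k+l(\gamma)$ gives (\ref{eq:bare}), and Theorem~\ref{th:count} gives the bound $B_k(L)$.

For optimality, let $j$ realize the maximum. We may assume $j<L$, since otherwise the bound is zero. Take the $(L-j)$-loop graph of Theorem~\ref{th:count} with $N_{k+j}(L-j)$ lines, and its integrand from Theorem~\ref{th:conv}, for which $\kappa\le k+j$. Attach $j$ tadpoles $1/(\ell^2+1)^2$. This multiplies the integral, and hence (\ref{eq:pos}), by $\Gamma(\eps)^j=\eps^{-j}(1+\Ord(\eps))$. The argument for Theorem~\ref{th:conv} shows that the coefficient of $\eps^{\kappa-j}$ is not reducible in the $N_{k+j}(L-j)$ masses. Since $\kappa-j\le k$, fewer propagators do not suffice.
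\end{proof}

\subsection*{An Example And Two Extensions}

Take the three-loop graph with $r=3$ constructed above. Its 18 denominators are affine coordinates on the space of the $\bar\ell_i$ and $\mu_{ij}$. So $\det\mu=\Delta(D_1,\dots,D_{18})$ for a polynomial $\Delta$. Suppose that $\Delta_0=\Delta(0)\ne0$. Then (\ref{eq:shift}) with $\kappa=2$ gives
\begin{equation}
\Delta_0^2\,I\bigg[\frac1{\prod_eD_e}\bigg]
=I\bigg[\frac{\Delta_0^2-\Delta^2}{\prod_eD_e}\bigg]
+\eps^2(1-\eps^2)\big(\tfrac14-\eps^2\big)\,I_{8-2\eps}\bigg[\frac1{\prod_eD_e}\bigg].
\end{equation}
Every term in the first integral on the right has at most 17 denominators. The last integral converges: integrate over $\ell_3,\ell_2,\ell_1$ in turn and use H\"older's inequality, noting that each group has at least five lines. So this topology first matters at order $\eps^2$. By contrast, the pentagon and the two-loop graph with eleven lines matter at order $\eps$.

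The first extension is to real masses in the physical region. Take $F$ from minimal subtraction and carry out the reduction with the $x_e$ as indeterminates. Clearing denominators gives (\ref{eq:main}) with a non-zero polynomial $Q(x)$ multiplying the left-hand side. This identity between analytic functions persists for ${\rm Im}\,x_e\to0^-$ at any point where the integrals involved stay analytic. If $Q$ vanishes there, apply a mass derivative of lowest order among those that give a non-zero value on $Q$. By Leibniz' rule the left-hand side becomes a non-zero multiple of $I[F]$. On the right-hand side no new denominators appear.

The second extension is to massless lines at Euclidean momenta. The proof of the bound in Theorem~\ref{th:bare} uses only one property of $R$. A tensor integral must become finite after adding tensor integrals with $j\ge1$ fewer loops, whose coefficients have poles of order at most $j$. For Euclidean momenta and masses $m_e\ge0$, this is provided by the $R^*$-operation~\cite{rstar}. With that theorem as input, the bound $B_k(L)$ holds there too. The lower-loop graphs then arise by deleting lines as well as by contracting them.

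\section{Conclusions And Outlook}

At fixed loop order, the integrals needed for a calculation stop becoming more complicated at a definite number of legs. We have determined that number for massive graphs at every order in $\eps$. For renormalized results in four dimensions it is $3L+1$: four legs at one loop, seven at two loops and ten at three loops. More precisely, order $\eps^k$ needs exactly the topologies whose propagators are independent in $4+2k$ dimensions. Up to three loops the bound of $4L$ propagators also holds without counterterms. From four loops on it holds only after renormalization.

Several problems remain. We do not cover on-shell soft and collinear divergences regulated by $\eps$. In particular, the massless on-shell observation of Ref.~\cite{by2} does not follow from our theorems. The reduction is constructive, but it raises propagator powers and numerator ranks, and we have not bounded its cost. Finally, the integrals in the dark region of Fig.~\ref{fig:legs} still have to be evaluated. For each $L$ they belong to finitely many graphs, independently of the process.

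\end{document}
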